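\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Ro}{\mathcal R}
\newcommand{\Uo}{\mathcal U}
\newcommand{\Ao}{\mathcal A}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the back-projection formulas for circular means
and the wave equation on convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haltmeier showed that back-projecting the boundary values of a planar wave, or
the circular means centered on the boundary, of a smooth convex domain $\Om$
returns the unknown function up to an explicit integral operator $\K_\Om$, which
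is zero for ellipses. We give an elementary pointwise proof of these results in
their full generality. In polar coordinates about the reconstruction point, the
integrand of the back-projection is a radial derivative plus one further term.
The derivative integrates to the function, and the further term is $\K_\Om$.
The proof needs no Kirchhoff representation, no auxiliary wave, no weak
formulation and no derivative of a singular kernel.

\medskip\noindent
\textbf{Keywords:} circular means, wave equation, universal back-projection,
Radon transform, photoacoustic tomography.

\noindent\textbf{MSC:} 35L05, 44A12, 65R32.
\end{abstract}

\section{Introduction}

Throughout, $\Om\subset\R^2$ is a bounded convex open set with smooth boundary,
and $f\in C_c^\infty(\Om)$ is extended by zero to the plane. Let $u=\Uo f$ solve
\begin{equation}\label{eq:wave}
 (\partial_t^2-\Delta_x)u=0\quad\text{in }\R^2\times(0,\infty),\qquad
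 u(\cdot,0)=f,\qquad \partial_tu(\cdot,0)=0 .
\end{equation}
Photoacoustic tomography with line detectors asks for $f$, given $u$ on
$\partial\Om\times(0,\infty)$, or given the means of $f$ over the circles with
centers on $\partial\Om$. Haltmeier \cite{Hal13} found four back-projection
formulas for these problems and computed their common error. The purpose of this
note is to give a simpler proof of his theorems. Beyond calculus, its only input
is Poisson's formula for the solution of \eqref{eq:wave}.

\subsection{Notation}

We write $\nu_x$ for the exterior unit normal and $\mathrm ds$ for arc length on
$\partial\Om$, and $\chi_\Om$ for the indicator function of $\Om$. The circular
means and the Radon transform are
\[
 \M f(x,r)=\frac1{2\pi}\int_{S^1}f(x+r\omega)\dd\omega,\qquad
 \Ro\varphi(n,a)=\int_\R\varphi(an+bn^\perp)\dd b ,
\]
where $n\in S^1$ and $a\in\R$. The Hilbert transform $\Ho$ is convolution with
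$\mathrm{P.V.}\,1/(\pi a)$. If $g$ is bounded, compactly supported and smooth
near $a$, then
\begin{equation}\label{eq:H}
 \Ho g(a)=\frac1\pi\int_0^\infty\frac{g(a-y)-g(a+y)}{y}\dd y .
\end{equation}
On functions of $(n,a)$, both $\Ho$ and convolutions act in the variable $a$.
The error operator is
\begin{equation}\label{eq:K}
 \K_\Om f(x_0)=\frac1{8\pi}\int_\Om f(x_1)\,
 \frac{(\partial_a^2\Ho\Ro\chi_\Om)(\hat n,\hat a)}{|x_1-x_0|}\dd x_1,\qquad
 \hat n=\frac{x_1-x_0}{|x_1-x_0|},\quad
 \hat a=\frac{|x_1|^2-|x_0|^2}{2|x_1-x_0|}.
\end{equation}
The line $\hat n\cdot x=\hat a$ is the perpendicular bisector of $x_0$ and $x_1$.
It passes through their midpoint, so Lemma~\ref{lem:psi} below shows that the
integral converges absolutely for $x_0\in\Om$.

\subsection{Main results}

The following three statements are Theorems 1.1, 1.2 and 1.4 of \cite{Hal13}.

\begin{theorem}[Wave data]\label{thm:wave}
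For all $f\in C_c^\infty(\Om)$ and $x_0\in\Om$,
\begin{align}
 f(x_0)-\K_\Om f(x_0)
 &=\frac1\pi\,\nabla_{x_0}\cdot\int_{\partial\Om}\nu_x
   \int_{|x-x_0|}^\infty\frac{\Uo f(x,t)}{\sqrt{t^2-|x-x_0|^2}}\dd t\dd s(x)
   \label{eq:wa}\\
 &=\frac1\pi\int_{\partial\Om}\nu_x\cdot(x_0-x)
   \int_{|x-x_0|}^\infty
   \frac{(\partial_tt^{-1}\Uo f)(x,t)}{\sqrt{t^2-|x-x_0|^2}}\dd t\dd s(x).
   \label{eq:wb}
\end{align}
\end{theorem}
\begin{proof}
This is done in Section~\ref{sec:wave}.
\end{proof}

\begin{theorem}[Circular means]\label{thm:means}
For all $f\in C_c^\infty(\Om)$ and $x_0\in\Om$,
\begin{align}
 f(x_0)-\K_\Om f(x_0)
 &=\frac1\pi\,\nabla_{x_0}\cdot\int_{\partial\Om}\nu_x\;
   \mathrm{P.V.}\!\int_0^\infty\frac{r\,\M f(x,r)}{r^2-|x-x_0|^2}\dd r\dd s(x)
   \label{eq:ma}\\
 &=\frac1\pi\int_{\partial\Om}\nu_x\cdot(x_0-x)\;
   \mathrm{P.V.}\!\int_0^\infty
   \frac{\partial_r\M f(x,r)}{r^2-|x-x_0|^2}\dd r\dd s(x).
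   \label{eq:mb}
\end{align}
\end{theorem}
\begin{proof}
This is done in Section~\ref{sec:means}.
\end{proof}

\begin{theorem}[Discs and ellipses]\label{thm:ell}
If $\partial\Om$ is a circle or an ellipse, then $\K_\Om f=0$ in $\Om$. Hence
each right-hand side in \eqref{eq:wa}--\eqref{eq:mb} equals $f(x_0)$.
\end{theorem}
\begin{proof}
This is done in Section~\ref{sec:ell}.
\end{proof}

\subsection{Prior work and innovations}

These formulas are the planar form of the universal back-projection of Xu and
Wang \cite{XuWan05}, whose error on convex domains in $\R^3$ was found by
Natterer \cite{Nat12}. The planar proof in \cite{Hal13} has four stages. It
pairs $u$ with a second wave $v$, generated by a test function, through Green's
identity on $\Om\times(0,\infty)$. It evaluates the space-time integral of $uv$
as a bilinear form with a singular kernel. It moves the operator
$(\nabla_{x_0}+\nabla_{x_1})^2$ onto that kernel. Finally it removes the test
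function. Dreier and Haltmeier \cite{DreHal20} restore a boundary term missing
from the second stage and supply the decay estimates. The shortest version known
to us is in \cite{Hal14}, which covers all dimensions. It keeps the first three
stages and avoids the test function by calculating formally with distributions.

Our proof replaces this scheme by one observation. With
$\psi=\partial_a\Ho\Ro\chi_\Om$, the back-projection is the divergence of
\[
 -\frac1{2\pi}\int_{S^1}\int_0^\infty
 n\,f(x_0+2\rho n)\,\psi(n,n\cdot x_0+\rho)\dd\rho\dd n .
\]
The integrand is smooth, and the divergence is computed by the product rule and
the fundamental theorem of calculus in $\rho$.

Several ingredients are not new. That $|x-x_0|^2-|x-x_1|^2$ is affine in $x$ is
exploited in \cite{FinHalRak07,Hal13,Hal14}. The identity in
Lemma~\ref{lem:abel} is obtained in \cite[Section~4]{Hal13} from a logarithmic
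antiderivative; we prove it by a linear change of variables. Equation
\eqref{eq:angle} is Radon's inversion formula for $\chi_\Om$, which we verify
directly. Working with the kernel of a reconstruction operator instead of the
wave equation also has precedents. Palamodov \cite{Pal12} does so for different
formulas, using regularized singular integrals. Nguyen \cite{Ngu13} shows that
the back-projection on a convex domain is a pseudodifferential operator with
principal symbol one. We know Natterer's three-dimensional argument only from
the accounts in \cite{Hal13,Hal14}, and individual steps below may have
counterparts there.

\subsection{Outline}

Section~\ref{sec:aux} proves a single identity, Theorem~\ref{thm:key}.
Sections~\ref{sec:wave} and~\ref{sec:means} rewrite it as the four formulas by
changes of variables. Section~\ref{sec:ell} treats ellipses, and
Section~\ref{sec:end} contains closing remarks.

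\section{Auxiliary results}\label{sec:aux}

To interchange integrals we approximate $1/y$ by the smooth odd functions
$k_\delta(y)=y/(y^2+\delta^2)$, $\delta>0$. They satisfy
\[
 0\le yk_\delta(y)\le1,\qquad |k_\delta'(y)|\le y^{-2},\qquad
 \lambda k_\delta(\lambda y)=k_{\delta/\lambda}(y)\quad(\lambda>0).
\]
For $g\in C_c^\infty(\R)$, dominated convergence gives
\begin{equation}\label{eq:approx}
 (k_\delta*g)(a)=\int_0^\infty yk_\delta(y)\,\frac{g(a-y)-g(a+y)}y\dd y
 \;\longrightarrow\;\pi\Ho g(a)\qquad(\delta\to0),
\end{equation}
and $|k_\delta*g|\le2\|g'\|_\infty+\|g\|_1$ for all $\delta$. For such $g$,
derivatives in $a$ or in smooth parameters pass under the integral in
\eqref{eq:H}.

The first lemma concerns only the domain. Let
$L=\{(n,n\cdot z):n\in S^1,\ z\in\Om\}$ be the open subset of $S^1\times\R$ that
parametrizes the lines meeting $\Om$.

\begin{lemma}\label{lem:psi}
The function $\psi=\partial_a\Ho\Ro\chi_\Om$ is smooth on $L$, and
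\begin{equation}\label{eq:flux}
 \lim_{\delta\to0}\int_{\partial\Om}\nu_x\,k_\delta(n\cdot x-a)\dd s(x)
 =\pi\,n\,\psi(n,a)\qquad\text{for }(n,a)\in L .
\end{equation}
On each compact subset of $L$ these integrals are bounded uniformly in
$\delta>0$. Moreover,
\begin{equation}\label{eq:angle}
 \int_{S^1}\psi(n,n\cdot x_0)\dd n=4\pi\qquad\text{for }x_0\in\Om .
\end{equation}
\end{lemma}

\begin{proof}
By convexity, a line meeting $\Om$ crosses $\partial\Om$ transversally at exactly
two points. So the chord length $\Ro\chi_\Om$ is smooth on $L$. Given a compact
set $C\subset L$, take $\zeta\in C_c^\infty(L)$ equal to one near $C$, and put
$g=\zeta\,\Ro\chi_\Om\in C_c^\infty(L)$ and $w(n,x)=1-\zeta(n,n\cdot x)$. For
$(n,a)$ near $C$, the quantity $|a-n\cdot x|$ is bounded away from zero where
$w\ne0$. Hence
\[
 \pi\Ho\Ro\chi_\Om(n,a)=\pi\Ho g(n,a)+\int_\Om\frac{w(n,x)}{a-n\cdot x}\dd x
\]
is smooth near $C$. By the divergence theorem, the integral in \eqref{eq:flux}
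is $n$ times
\[
 \int_\Om k_\delta'(a-n\cdot x)\dd x
 =(k_\delta*\partial_ag)(n,a)+\int_\Om w(n,x)\,k_\delta'(a-n\cdot x)\dd x .
\]
The two terms on the right are bounded on $C$ uniformly in $\delta$, and they
converge to the $a$-derivatives of the two terms in the previous display. This
proves \eqref{eq:flux} and the bound.

For $z\neq0$, reflection in the line $\R z$ shows that
\[
 \int_{S^1}n\,k_\delta(n\cdot z)\dd n
 =\frac z{|z|^2}\int_{S^1}(n\cdot z)\,k_\delta(n\cdot z)\dd n ,
\]
and the last integral increases to $2\pi$ as $\delta\to0$. Now put
$a=n\cdot x_0$ in \eqref{eq:flux}, take the inner product with $n$, and integrate
over $S^1$. With $z=x-x_0$, bounded convergence gives
\[
 \pi\int_{S^1}\psi(n,n\cdot x_0)\dd n
 =2\pi\int_{\partial\Om}\frac{\nu_x\cdot(x-x_0)}{|x-x_0|^2}\dd s(x).
\]
The integral on the right is the angle $2\pi$ that $\partial\Om$ subtends at
$x_0$.
\end{proof}

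For $x\in\partial\Om$ we regard the circular means as a function of the squared
radius:
\[
 m_x(y)=\M f(x,\sqrt y)\quad(y>0),\qquad m_x(y)=0\quad(y\le0).
\]
Since $\supp f$ is compact and disjoint from $\partial\Om$, this is a smooth
compactly supported function of $(x,y)\in\partial\Om\times\R$.

\begin{theorem}\label{thm:key}
For $x_0\in\Om$,
\begin{align}
 f(x_0)-\K_\Om f(x_0)
 &=-\frac12\,\nabla_{x_0}\cdot\int_{\partial\Om}\nu_x\,
   (\Ho m_x)(|x-x_0|^2)\dd s(x)\label{eq:ka}\\
 &=-\int_{\partial\Om}\nu_x\cdot(x_0-x)\,(\Ho m_x')(|x-x_0|^2)\dd s(x).
   \label{eq:kb}
\end{align}
\end{theorem}

\begin{proof}
The two right-hand sides agree by the chain rule. To prove \eqref{eq:ka} we use
the polar coordinates $x_1=x_0+2\rho n$, in which
\begin{equation}\label{eq:polar}
 \mathrm dx_1=4\rho\dd\rho\dd n,\quad \hat n=n,\quad \hat a=n\cdot x_0+\rho,\quad
 |x-x_0|^2-|x-x_1|^2=4\rho\,(n\cdot x-\hat a).
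\end{equation}
By the definition of $\M f$ and the scaling of $k_\delta$, which absorbs the
Jacobian,
\begin{align*}
 (k_\delta*m_x)(|x-x_0|^2)
 &=\frac1\pi\int_{\R^2}f(x_1)\,k_\delta\bigl(|x-x_0|^2-|x-x_1|^2\bigr)\dd x_1\\
 &=\frac1\pi\int_{S^1}\int_0^\infty
   f(x_0+2\rho n)\,k_{\delta/(4\rho)}(n\cdot x-\hat a)\dd\rho\dd n .
\end{align*}
Multiply by $\nu_x$, integrate over $\partial\Om$, and let $\delta\to0$, using
\eqref{eq:approx} on the left and \eqref{eq:flux} on the right. The convergence
on the right is bounded: where $f(x_0+2\rho n)\ne0$, the midpoint $x_0+\rho n$
lies in the compact set $\frac12(x_0+\supp f)\subset\Om$, so $(n,\hat a)$ stays
in a compact subset of $L$. We obtain
\begin{equation}\label{eq:field}
\begin{gathered}
 \int_{\partial\Om}\nu_x\,(\Ho m_x)(|x-x_0|^2)\dd s(x)
 =\frac1\pi\int_{S^1}\int_0^\infty n\,h\dd\rho\dd n,\\
 h(x_0,n,\rho)=f(x_0+2\rho n)\,\psi(n,n\cdot x_0+\rho).
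\end{gathered}
\end{equation}
Here $h$ is read as zero where $x_0+2\rho n\notin\supp f$, and both factors are
smooth where $x_0+2\rho n\in\Om$. Thus $h$ is smooth on
$\Om\times S^1\times[0,\infty)$ and vanishes for $\rho>\operatorname{diam}\Om$,
and we may differentiate under the integral. The product rule gives
\begin{equation}\label{eq:product}
 2\,n\cdot\nabla_{x_0}h
 =\partial_\rho h+f(x_0+2\rho n)\,\partial_a\psi(n,n\cdot x_0+\rho).
\end{equation}
Since $\int_0^\infty\partial_\rho h\dd\rho=-h(x_0,n,0)$, the right-hand side of
\eqref{eq:ka} equals
\[
 \frac{f(x_0)}{4\pi}\int_{S^1}\psi(n,n\cdot x_0)\dd n
 -\frac1{4\pi}\int_{S^1}\int_0^\infty
  f(x_0+2\rho n)\,\partial_a\psi(n,n\cdot x_0+\rho)\dd\rho\dd n .
\]
The first term is $f(x_0)$ by \eqref{eq:angle}. The term subtracted from it is
the definition \eqref{eq:K} of $\K_\Om f(x_0)$ in the coordinates
\eqref{eq:polar}.
\end{proof}

\section{Proof of Theorem~\ref{thm:wave}}\label{sec:wave}

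For $m\in C_c^\infty(\R)$ and $t>0$, put
\[
 \Ao m(t)=\partial_t\int_0^\infty m(t^2-p^2)\dd p
         =2t\int_0^\infty m'(t^2-p^2)\dd p .
\]
For large $t$ this equals
$\frac12\partial_t\int m(y)(t^2-y)^{-1/2}\dd y=O(t^{-2})$, so the integral in the
next lemma converges absolutely.

\begin{lemma}\label{lem:abel}
For $m\in C_c^\infty(\R)$ and $d>0$,
\[
 \int_d^\infty\frac{\Ao m(t)}{\sqrt{t^2-d^2}}\dd t=-\frac\pi2\,\Ho m(d^2).
\]
\end{lemma}

\begin{proof}
Substitute $q=\sqrt{t^2-d^2}$. The left-hand side becomes the limit, as
$T\to\infty$, of the integral of $2m'(d^2+q^2-p^2)$ over the strip
$\{p,q>0,\ q<T\}$.

We may replace the strip by the triangle $\{p,q>0,\ p+q<2T\}$. Indeed, the
integrand is bounded and is supported where $|q^2-p^2|\le c$, for some constant
$c$. If a point of this support lies in just one of the two regions, then $T$ is
between $p$ and $q$. So $|p-T|$ and $|q-T|$ are at most $|p-q|\le c/T$, and such
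points fill an area $O(T^{-2})$.

In the variables $\alpha=q+p$ and $\beta=q-p$, the integral over the triangle is
\[
 \int_0^{2T}\int_{-\alpha}^{\alpha}m'(d^2+\alpha\beta)\dd\beta\dd\alpha
 =\int_0^{2T}\frac{m(d^2+\alpha^2)-m(d^2-\alpha^2)}{\alpha}\dd\alpha .
\]
By \eqref{eq:H} with $y=\alpha^2$, this tends to $-\frac\pi2\Ho m(d^2)$.
\end{proof}

Poisson's formula (see, for example, \cite{Joh82}) states that
\[
 \Uo f(x,t)=\partial_t\int_0^t\frac{r\,\M f(x,r)}{\sqrt{t^2-r^2}}\dd r .
\]
For $x\in\partial\Om$, the substitution $p=\sqrt{t^2-r^2}$ turns it into
$\Uo f(x,\cdot)=\Ao m_x$. Consequently
$\partial_tt^{-1}\Uo f(x,\cdot)=2\Ao m_x'$. By Lemma~\ref{lem:abel} with
$d=|x-x_0|$, the inner integrals in \eqref{eq:wa} and \eqref{eq:wb} are
$-\frac\pi2\Ho m_x(d^2)$ and $-\pi\Ho m_x'(d^2)$. So these two formulas are
\eqref{eq:ka} and \eqref{eq:kb}. \qed

\section{Proof of Theorem~\ref{thm:means}}\label{sec:means}

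For $m\in C_c^\infty(0,\infty)$ and $d>0$, the substitution $y=r^2$ gives
\[
 \mathrm{P.V.}\!\int_0^\infty\frac{r\,m(r^2)}{r^2-d^2}\dd r=-\frac\pi2\,\Ho m(d^2).
\]
The principal value is preserved, because the image of $\{|r-d|<\varepsilon\}$ is
symmetric about $d^2$ up to a set of length $O(\varepsilon^2)$, on which the
integrand is $O(1/\varepsilon)$. Since $\M f(x,r)=m_x(r^2)$ and
$\partial_r\M f(x,r)=2r\,m_x'(r^2)$, formulas \eqref{eq:ma} and \eqref{eq:mb} are
again \eqref{eq:ka} and \eqref{eq:kb}. \qed

\section{Proof of Theorem~\ref{thm:ell}}\label{sec:ell}

This step follows \cite{Hal13} and is included for completeness. Let
$\sigma(a)=\sqrt{1-a^2}$ for $|a|<1$ and $\sigma(a)=0$ otherwise. It is classical
that $\Ho\sigma(a)=a$ for $|a|<1$. Indeed, for $a=\cos\gamma$ with
$0<\gamma<\pi$,
\[
 \pi\Ho\sigma(a)
 =\mathrm{P.V.}\!\int_0^\pi\frac{\sin^2\theta\dd\theta}{a-\cos\theta}
 =\left[a\theta+\sin\theta+\sin\gamma\,
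   \ln\left|\frac{\sin((\theta-\gamma)/2)}{\sin((\theta+\gamma)/2)}\right|
  \right]_{\theta=0}^{\pi}=\pi a .
\]
Write $\Om=z+BD$, with $D$ the open unit disc and $B$ an invertible matrix, and
put $b=|B^Tn|$. A linear change of variables gives
\[
 \Ro\chi_\Om(n,a)=\frac{2|\det B|}{b}\,\sigma\Bigl(\frac{a-n\cdot z}{b}\Bigr),
 \qquad L=\{(n,a):|a-n\cdot z|<b\}.
\]
The Hilbert transform commutes with translations and positive dilations, so
$\Ho\Ro\chi_\Om$ is affine in $a$ on $L$. For distinct $x_0,x_1\in\Om$ we have
$(\hat n,\hat a)\in L$, and hence the kernel in \eqref{eq:K} is zero. \qed

\section{Conclusion}\label{sec:end}

All four formulas reduce to the product rule \eqref{eq:product}. As $\rho$ grows,
the point $x_0+2\rho n$ moves twice as fast as the bisector between it and $x_0$.
This mismatch keeps $n\cdot\nabla_{x_0}h$ from being an exact derivative in
$\rho$, and $\K_\Om$ is the defect. The value $f(x_0)$ is the boundary term at
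$\rho=0$, and its coefficient is the winding number of $\partial\Om$ about $x_0$.
Convexity serves to make the bisectors cross $\partial\Om$ transversally.
Agranovsky and Kunyansky \cite{AgrKun22} have proved the converse of
Theorem~\ref{thm:ell}: the defect vanishes for all $f$ only if $\partial\Om$ is
an ellipse.

\end{document}
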